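# Applicative Distances: Compatibility for Arbitrary Grades and an Exact Criterion for Full Abstraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavazzo proved that quantale-valued applicative similarity is compatible for an effectful λ-calculus with sensitivity types, and that applicative bisimilarity is compatible under further continuity and homomorphism assumptions. We remove all of these further assumptions. We then ask, for the probabilistic calculus, whether the compatible distance obtained is the best one. We show that a coarsest compatible adequate distance exists for two-sided observations, but not for one-sided observations. Finally, we determine exactly which extensions by Lipschitz primitives on convergence probabilities make applicative similarity equal to the contextual distance. They are those in which one ternary function, an amplified median, can be approximated with sensitivity 2. Adding this function gives full abstraction at all types. Adding parallel disjunction does not give it even approximately.

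## 1 Introduction

A behavioural distance between programs supports modular reasoning only if one can bound how far a context stretches it. For higher-order effectful programs, such bounds come from Gavazzo's quantitative version [12] of applicative (bi)similarity [1]. Distances take values in a quantale $\mathsf V$, and effects are compared by a relator $\Gamma$. Programs are written in $\mathsf V$-Fuzz, a generalisation of Fuzz [18] whose *grades* record sensitivity. The main theorem of [12] says that applicative similarity $\delta$ and bisimilarity $\gamma$ are *compatible*: no constructor stretches them by more than its grade allows. We strengthen this theorem in three ways.

1. **Arbitrary grades.** For $\gamma$, the proof in [12] assumes that grades are monoid homomorphisms, preserve binary meets and, except for $\infty$, preserve joins. It also assumes that operations act as quantale homomorphisms. Theorem 1 needs none of these assumptions.

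2. **The coarsest compatible distance.** The existence of a largest compatible adequate $\mathsf V$-relation is left open in [12, §8]. Theorem 2 settles the question for the probabilistic instance $P$-Fuzz. Such a relation exists if one observes $|\Pr(e)-\Pr(f)|$, where $\Pr$ is the probability of convergence. It does not exist if one observes $\Pr(e)-\Pr(f)$. In particular, the general answer is negative.

3. **Full abstraction.** Compatibility makes $\delta$ a numerical upper bound on the contextual distance $d$. For $P$-Fuzz extended with any family of Lipschitz primitives, Theorem 3 says that $\delta=d$ if and only if the function
$$\theta(p_1,p_2,p_3)=\min\bigl(1,\max\bigl(0,\,2\operatorname{med}(p_1,p_2,p_3)-\tfrac12\bigr)\bigr)$$
is a uniform limit of programs of sensitivity 2. When this condition fails, no other choice of relator gives full abstraction.

**Why parallel disjunction is not enough.** Parallel disjunction makes ordinary probabilistic similarity fully abstract [7]. For distances, however, a context must separate programs by the right amount and within the right sensitivity. The distance $\delta$ takes a maximum over the arguments of a function at no cost, whereas a context pays for every argument it tries. Proposition 2 turns this into pairs of programs with $\delta=1$ and arbitrarily small $d$.

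**Structure of the work.** Sections 2–4 set up the framework, and Sections 5 and 6 prove compatibility. Section 7 studies contextual distances, and Section 8 proves the criterion for full abstraction. Three routine verifications are in the Appendix.

## 2 Preliminaries

Fix a non-trivial commutative quantale $(\mathsf V,\le,\otimes,k)$ whose unit $k$ is its top element. A $\mathsf V$-*relation* is a map $\alpha:X\times Y\to\mathsf V$. Composition and duals are given by
$$(\beta\cdot\alpha)(x,z)=\bigvee_y\alpha(x,y)\otimes\beta(y,z),\qquad \alpha^\circ(y,x)=\alpha(x,y).$$
The identity $\mathit{id}$ is $k$ on the diagonal and $\bot$ elsewhere. A $\mathsf V$-*preorder* satisfies $\mathit{id}\le\alpha$ and $\alpha\cdot\alpha\le\alpha$. A *pseudometric* is a symmetric $\mathsf V$-preorder.

A *modulus* is a monotone map $M:\mathsf V^n\to\mathsf V$ such that
$$M(k,\dots,k)=k,\qquad M(\vec a)\otimes M(\vec b)\le M(a_1\otimes b_1,\dots,a_n\otimes b_n).$$
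Moduli are closed under composition, and they include $\otimes$ and finite meets. The unary ones are the change of base endofunctors of [12]. We fix a set $\Pi$ of unary moduli, called *grades*, that contains the identity $1$.

Effects are modelled by a monad $(T,\eta,(-)^*)$ on sets. Each $TX$ is a pointed $\omega$-cpo, and $g^*(\mu)$ is continuous in $g$ and $\mu$ and strict in $\mu$.

## 3 The $\mathsf V$-Fuzz Language

Types are given by $\sigma::=\mathsf t\mid\sum_{i\in I}\sigma_i\mid\sigma\multimap\sigma\mid\mu\mathsf t.\sigma\mid{!_s}\sigma$, with $I$ finite and $s\in\Pi$. *Expressions* $t,u$ are built from variables by the constructors in the table below. Variables, abstractions, injections, folds and bangs are *values* $v,w$. The remaining expressions are *terms* $e,f$.

Variables and constructors carry their closed types, which obey the usual simple typing rules. Each constructor $c$ has a modulus $M_c$, with one argument for each immediate subexpression.

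| Constructor | Modulus | Side condition |
|---|---|---|
| $\lambda x.e$ | $a$ | $1\le \mathrm{gr}_x(e)$ |
| $\langle i,v\rangle$, $\mathbf{fold}\ v$, $\mathbf{val}\ v$ | $a$ | |
| $!_sv$ | $s(a)$ | |
| $v\,w$ | $a\otimes b$ | |
| $\mathbf{let}_s\ x=e\ \mathbf{in}\ f$ | $s(a)\otimes b$ | $s\le1$, $\ s\le \mathrm{gr}_x(f)$ |
| $\mathbf{case}_s\ v\ \{\langle i,x\rangle\to e_i\}$ | $s(a)\otimes\bigwedge_ib_i$ | $s(\bot)=\bot$, $\ s\le \mathrm{gr}_x(e_i)$ |
| $\mathbf{case}_s\ v\ \{\mathbf{fold}\ x\to e\}$ | $s(a)\otimes b$ | $s\le \mathrm{gr}_x(e)$ |
| $\mathbf{case}_s\ v\ \{!_rx\to e\}$ | $s(a)\otimes b$ | $s\circ r\le \mathrm{gr}_x(e)$ |
| $\mathbf{op}(e_1,\dots,e_n)$ | a given modulus $M_{\mathbf{op}}$ | |

Here the unary modulus $\mathrm{gr}_x(t)$ is defined by
$$\mathrm{gr}_x(x)(a)=a,\qquad \mathrm{gr}_x(y)(a)=k\ \ (y\ne x),\qquad \mathrm{gr}_x(c(\vec t\,))(a)=M_c\bigl((\mathrm{gr}_x(t_i)(a))_i\bigr).$$
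We consider only well-typed expressions that satisfy all side conditions. Capture-avoiding substitution of values preserves these conditions, since it leaves the grades of bound variables unchanged.

This is the type system of [12] with explicit annotations and built-in weakening. It contains one repair, the condition $s(\bot)=\bot$ for sums. Without it, a term of sensitivity $0$ could branch on a boolean, and metric preservation would fail. The same issue was noticed for Fuzz in [2].

**Operational semantics.** Let $\mathcal V_\sigma$ be the set of closed values of type $\sigma$. An operation symbol is available at a specified set of types. At each such type $\sigma$ it is interpreted by a continuous map $op:(T\mathcal V_\sigma)^n\to T\mathcal V_\sigma$, which need not be algebraic. Write $e\to e'$ for the contraction of a top-level $\beta$- or case-redex. For closed terms, put $|e|_0=\bot$ and
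$$|\mathbf{val}\ v|_{n+1}=\eta(v),\qquad |e|_{n+1}=|e'|_n\ \text{ if }e\to e',$$
$$|\mathbf{let}_s\ x=e\ \mathbf{in}\ f|_{n+1}=(v\mapsto|f[v/x]|_n)^*|e|_n,\qquad|\mathbf{op}(\vec e\,)|_{n+1}=op\bigl((|e_i|_n)_i\bigr).$$
These approximants increase. By continuity, $|e|=\bigsqcup_n|e|_n$ satisfies the same equations without indices.

## 4 Relators and Behavioural $\mathsf V$-relations

**Definition 1.** An *admissible relator* is a monotone assignment of a $\mathsf V$-relation $\Gamma\alpha$ on $TX\times TY$ to each $\alpha$ on $X\times Y$, subject to the following conditions.

- **(R1)** $\mathit{id}\le\Gamma\mathit{id}$ and $\Gamma\beta\cdot\Gamma\alpha\le\Gamma(\beta\cdot\alpha)$.
- **(R2)** $\alpha(x,y)\le\Gamma\alpha(\eta x,\eta y)$.
- **(R3)** Let $s\le1$ be a grade and let $b\in\mathsf V$. If $b\otimes s(\alpha(x,y))\le\Gamma\beta(gx,hy)$ for all $x,y$, then $b\otimes s(\Gamma\alpha(\mu,\nu))\le\Gamma\beta(g^*\mu,h^*\nu)$.
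- **(R4)** $\Gamma\alpha(\bot,\nu)=k$, and $\bigwedge_n\Gamma\alpha(\mu_n,\nu)\le\Gamma\alpha(\bigsqcup_n\mu_n,\nu)$ for every $\omega$-chain $(\mu_n)$.
- **(R5)** $M_{\mathbf{op}}\bigl((\Gamma\alpha(\mu_i,\nu_i))_i\bigr)\le\Gamma\alpha(op(\vec\mu),op(\vec\nu))$ for reflexive $\alpha$ on $\mathcal V_\sigma$.

All of these are among the hypotheses that [12] imposes for similarity.

A *program relation* $\alpha$ consists of $\mathsf V$-relations on the closed values and on the closed terms of each type. For a finite set $\Theta$ of variables, its *open extension* $\alpha^o_\Theta(t,u)$ is the meet of $\alpha$ over all instances of $(t,u)$ obtained by substituting closed values for $\Theta$. We usually omit $\Theta$. It grows when we pass under a binder.

**Definition 2.** A program relation $\alpha$ is *compatible* if it is reflexive and, for every constructor $c$,
$$M_c\bigl((\alpha^o(t_i,u_i))_i\bigr)\le\alpha^o(c(\vec t\,),c(\vec u)).$$

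It suffices to check this when $c(\vec t\,)$ and $c(\vec u)$ are closed. Compatible relations are closed under duals and arbitrary meets. By induction on $t$, they satisfy *metric preservation*:
$$\mathrm{gr}_x(t)(\alpha(v,w))\le\alpha^o(t[v/x],t[w/x]).\tag{1}$$

**Definition 3** ([12]). A program relation $\alpha$ is a $\Gamma$-*simulation* if it is $\bot$ on injections with different tags and
$$\alpha(e,f)\le\Gamma\alpha(|e|,|f|),\qquad \alpha(v,w)\le\bigwedge_u\alpha(vu,wu),\qquad\alpha(c(v),c(w))\le M_c(\alpha(v,w)).$$
The second clause concerns function types. In the third, $c$ is an injection, a fold or a bang.

*Applicative $\Gamma$-similarity* $\delta$ is the largest $\Gamma$-simulation, and it satisfies the clauses with equality. Put $\Gamma^\circ\alpha=(\Gamma\alpha^\circ)^\circ$. *Applicative $\Gamma$-bisimilarity* $\gamma$ is $(\Gamma\wedge\Gamma^\circ)$-similarity. A relation $\alpha$ is a $\Gamma^\circ$-simulation exactly when $\alpha^\circ$ is a $\Gamma$-simulation. Hence $\gamma$ is the largest symmetric $\Gamma$-simulation.

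Joins of simulations are simulations. For admissible $\Gamma$, the identity and composites of simulations are simulations too, by (R1) and the modulus laws.

## 5 Howe's Method

Let $\Gamma$ be admissible, and let the program relation $\alpha$ be a $\mathsf V$-preorder. Following [14, 12], define its *Howe extension* $H$ by recursion on the left argument:
$$H(x,u)=\alpha^o(x,u),\qquad H(c(\vec t\,),u)=\bigvee_{c(\vec t\,')}M_c\bigl((H(t_i,t_i'))_i\bigr)\otimes\alpha^o(c(\vec t\,'),u).$$
The next two lemmas are essentially those of [12]. We prove them because our calculus differs slightly, and to show that they use no continuity of grades.

**Lemma 1.**

1. $H$ is reflexive and satisfies the inequalities of Definition 2. Moreover, $\alpha^o\le H$ and $\alpha^o\cdot H\le H$.
2. If $\rho\ge\alpha$ is a compatible $\mathsf V$-preorder, then $H\le\rho^o$.
3. For closed $v,w$, we have $H(t,u)\otimes\mathrm{gr}_x(t)(H(v,w))\le H(t[v/x],u[w/x])$.

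*Proof.* For (1), taking $\vec t\,'=\vec u$ gives the compatibility inequalities, and reflexivity follows by induction. Taking $\vec t\,'=\vec t$ then gives $\alpha^o\le H$. The last inequality follows from transitivity of $\alpha^o$. Item (2) is an immediate induction on the left argument.

For (3), note first that enlarging $\Theta$ can only increase $\alpha^o$, and hence $H$. Note also that $\alpha^o(t',u)\le\alpha^o(t'[w/x],u[w/x])$. Put $a=H(v,w)$ and argue by induction on $t$.

If $t=x$, the left side is at most $H(v,w)\otimes\alpha^o(w,u[w/x])\le H(v,u[w/x])$. The case of another variable is immediate. If $t=c(\vec t\,)$, the modulus law and the induction hypothesis give, for each $c(\vec t\,')$,
$$M_c\bigl((H(t_i,t_i'))_i\bigr)\otimes M_c\bigl((\mathrm{gr}_x(t_i)(a))_i\bigr)\le M_c\bigl((H(t_i[v/x],t_i'[w/x]))_i\bigr).$$
Tensor this with $\alpha^o(c(\vec t\,'),u)\le\alpha^o(c(\vec t\,')[w/x],u[w/x])$ and take the join. ∎

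**Lemma 2 (Key Lemma).** If $\alpha$ is also a $\Gamma$-simulation, then so is the restriction of $H$ to closed expressions.

*Proof.* The clause for functions follows from Lemma 1(1), applied to the application constructor. If $c$ is an injection, a fold or a bang, then
$$H(c(v),c(w))\le\bigvee_{v'}M_c(H(v,v'))\otimes M_c(\alpha(v',w))\le M_c(H(v,w)).$$
For injections with different tags, every term of the join defining $H$ is $\bot$.

For terms, by (R4) it suffices to prove $H(e,f)\le\Gamma H(|e|_n,|f|)$ for all $n$. We use induction on $n$, and (R4) gives the case $n=0$. We have $\alpha(e',f)\le\Gamma\alpha(|e'|,|f|)$, and (R1) gives
$$\Gamma\alpha\cdot\Gamma H\le\Gamma H.\tag{2}$$
So it suffices to show, for $e=c(\vec t\,)$ and $e'=c(\vec t\,')$, that
$$M_c\bigl((H(t_i,t'_i))_i\bigr)\le\Gamma H(|e|_{n+1},|e'|).$$

- *Return and operations.* For $\mathbf{val}$, use (R2). For $\mathbf{op}$, use the induction hypothesis and (R5).
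- *Application.* Let $e=(\lambda x.g)w$ and $e'=v'w'$. For each abstraction $\lambda x.g'$, Lemma 1(3) and the induction hypothesis give
$$H(g,g')\otimes H(w,w')\le\Gamma H(|g[w/x]|_n,|g'[w'/x]|).$$
Also $\alpha(\lambda x.g',v')\le\Gamma\alpha(|g'[w'/x]|,|v'w'|)$. Combine these by (2) and take the join over $g'$.
- *Case analysis.* If the scrutinees have different tags, the left side is $\bot$ because $s(\bot)=\bot$. Otherwise, let $v,v'$ be their contents and let $g,g'$ be the selected branches. By the value clauses already proved, the left side is at most $s(r(H(v,v')))\otimes H(g,g')$, where $r=1$ except for bangs. The side condition and Lemma 1(3) bound this by $H(g[v/x],g'[v'/x])$, to which the induction hypothesis applies.
- *Sequencing.* Let $g,g'$ be the bodies and put $b=H(g,g')$. Lemma 1(3) and the induction hypothesis give
$$b\otimes s(H(v,w))\le\Gamma H(|g[v/x]|_n,|g'[w/x]|)$$
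for all $v,w$. Apply (R3), together with the induction hypothesis for $(t_1,t_1')$. ∎

## 6 Applicative $\Gamma$-bisimilarity

The usual route to symmetry takes the transitive closure of $H$. That closure is a join, and moving grades across this join is what requires continuity. We use the following relative form of the compatibility theorem instead.

**Proposition 1.** Let $\Gamma$ be admissible and let $\rho$ be any compatible $\mathsf V$-preorder. Then the largest $\Gamma$-simulation $\alpha\le\rho$ is a compatible $\mathsf V$-preorder.

*Proof.* Both $\mathit{id}$ and $\alpha\cdot\alpha$ are simulations below $\rho$, so $\alpha$ is a $\mathsf V$-preorder. By Lemmas 1(2) and 2, the closed part of its Howe extension $H$ is a simulation below $\rho$, and hence lies below $\alpha$. Lemma 1(3) with $v=w$ now gives $H\le\alpha^o$. Thus $\alpha^o=H$, and Lemma 1(1) shows that $\alpha$ is compatible. ∎

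**Theorem 1 (Compatibility).** Let $(\Gamma_i)_i$ be a family such that, for each $i$, either $\Gamma_i$ or $\Gamma_i^\circ$ is admissible. Then applicative $\bigwedge_i\Gamma_i$-similarity is a compatible $\mathsf V$-preorder. In particular, for admissible $\Gamma$ and arbitrary grades, $\delta$ is a compatible $\mathsf V$-preorder and $\gamma$ is a compatible pseudometric.

*Proof.* Call the similarity $\beta$. Let $\rho$ be the least compatible $\mathsf V$-preorder above $\beta$, which exists by closure under meets.

Suppose that $\Gamma_i$ is admissible. The largest $\Gamma_i$-simulation below $\rho$ lies above $\beta$, and it is a compatible $\mathsf V$-preorder by Proposition 1. By minimality, it equals $\rho$. If $\Gamma_i^\circ$ is admissible, apply the same argument to $\beta^\circ$ and $\rho^\circ$.

So $\rho$ is a $\Gamma_i$-simulation for every $i$. Hence $\rho\le\beta$, and $\beta=\rho$. ∎

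The added generality already matters on the unit interval with truncated addition. There, multiplication by $\frac12$ is not a monoid homomorphism. Multiplication by $\infty$, with $\infty\cdot0=0$, does not preserve joins. The grade $\infty$ is exempted from continuity in [12], but the proof there reads it as the constant $\bot$, for which the compatibility clause is vacuous. Theorem 1 covers both grades.

## 7 Contextual Distances

From now on, $\mathsf V$ is $[0,1]$ with the reversed order and truncated addition. **All inequalities below use the usual numerical order.** Thus $\delta$ is the numerically least simulation. We write *coarsest* for "largest in the order of $\mathsf V$". We put $0\cdot\infty=\infty\cdot0=0$ and $a_+=\max(a,0)$.

### 7.1 $P$-Fuzz with primitives

The grades are the maps $a\mapsto\min(1,sa)$ for $s\in[0,\infty]$, and $T$ is the monad of discrete subdistributions. Write $\mu(g)=\sum_x\mu(x)g(x)$, and let $\Pr(e)$ be the mass of $|e|$. Fair choice $\oplus$ is available at all types, with modulus $(a+b)/2$. It defines all dyadic convex combinations of terms.

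Let $\mathbf 0$ be the empty sum and $\mathbf 1=\mathbf 0\multimap\mathbf 0$. Let $*=\lambda x.\mathbf{val}\ x$, of type $\mathbf 1$, and let $\underline N$ be the sum of $N$ copies of $\mathbf 1$. Every type has a closed divergent term $\Omega$, defined using the grade $\infty$ [12, §3].

**Definition 4.** A *primitive* is a function $\varphi:[0,1]^n\to[0,1]$ together with a bound $L_\varphi$ such that
$$\varphi(\vec p)-\varphi(\vec q)\le L_\varphi\bigl(((p_i-q_i)_+)_i\bigr).$$
Here $L_\varphi$ is a maximum of finitely many linear forms with non-negative real coefficients. The primitive is *additive* if $L_\varphi$ is linear.

For a set $F$ of primitives, $P$-Fuzz$(F)$ has, besides $\oplus$, an operation at type $\mathbf 1$ for each $\varphi\in F$. Its modulus is $\min(1,L_\varphi)$, and
$$|\varphi(e_1,\dots,e_n)|=\varphi(\Pr(e_1),\dots,\Pr(e_n))\cdot\eta(*).$$
The case $F=\emptyset$ is $P$-Fuzz. Parallel disjunction $p+q-pq$ is an additive primitive, with bound $a+b$. The function $\theta$ is a primitive with bound $2\max(a_1,a_2,a_3)$. We fix $F$ and compute all distances in $P$-Fuzz$(F)$.

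The relator is the Wasserstein lifting of [12], which we use in its Kantorovich dual form:
$$W\alpha(\mu,\nu)=\sup\{\mu(g)-\nu(h)\mid g,h\text{ are }[0,1]\text{-valued and }g(x)\le h(y)+\alpha(x,y)\text{ for all }x,y\}.$$

**Lemma 3.** $W$ is admissible for $P$-Fuzz$(F)$.

*Proof.* See Appendix A.1. ∎

Each modulus has the form $M_c=\min(1,L_c)$, where $L_c$ is the same expression without truncation. Define the *sensitivity* $n_x(t)\in[0,\infty]$ by
$$n_x(x)=1,\qquad n_x(y)=0\ \ (y\neq x),\qquad n_x(c(\vec t\,))=L_c\bigl((n_x(t_i))_i\bigr).$$

**Lemma 4.** We have $\mathrm{gr}_x(t)(a)\le n_x(t)\,a$, and $\mathrm{gr}_x(t)(a)/a\to n_x(t)$ as $a\to0^+$. For $z\ne x$,
$$n_z(t[v/x])\le n_z(t)+n_x(t)\,n_z(v).$$

*Proof.* See Appendix A.2. ∎

The side conditions therefore bound the sensitivity of a bound variable by $1$, $s$ or $sr$, according to the constructor. For abstractions, and whenever $s\ge1$, these numerical bounds also imply the side conditions.

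### 7.2 Tests

An *$s$-test* on $\sigma$, for finite $s\ge0$, is a term $K$ of type $\mathbf 1$ that has no free variable other than $x:\sigma$ and satisfies $n_x(K)\le s$. A *test* is an $s$-test for some finite $s$. Put $\hat K(v)=\Pr(K[v/x])$.

**Definition 5.** The *contextual distance* is given by
$$d(v,w)=\sup\Bigl\{\frac{\hat K(v)-\hat K(w)}{s}\Bigm| 0<s<\infty,\ K\text{ an }s\text{-test}\Bigr\},\qquad d(e,f)=d(\lambda\_.e,\lambda\_.f),$$
where the dummy variable has type $\mathbf 1$. Put $d^{\mathrm s}=\max(d,d^\circ)$.

The distance $d^{\mathrm s}$ is the one proposed in [12, §8], with contexts represented through thunks as suggested there.

Call $\alpha$ *adequate* if $\Pr(e)-\Pr(f)\le\alpha(e,f)$, and *two-sided adequate* if $|\Pr(e)-\Pr(f)|\le\alpha(e,f)$. By (1) and Lemma 4, every compatible adequate $\alpha$ satisfies $d\le\alpha$. Likewise, every compatible two-sided adequate $\alpha$ satisfies $d^{\mathrm s}\le\alpha$. Taking $g=h=1$ in $W$ shows that $\delta$ is adequate, so
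$$d\le\delta\le\gamma\le1.$$

The distance $d$ is adequate and reflexive, and it satisfies the triangle inequality. Composing tests gives
$$d(t[v/x],t[w/x])\le n_x(t)\,d(v,w)\tag{3}$$
whenever only $x$ is free in $t$ and $n_x(t)<\infty$.

Since $\mathcal V_{\mathbf 0}$ is empty, $\delta$ vanishes on $\mathcal V_{\mathbf 1}$. Thus $\delta(e,f)=(\Pr(e)-\Pr(f))_+$ at type $\mathbf 1$. By (1), exchanging closed values of type $\mathbf 1$ never changes a convergence probability.

Finally, define
$$d_1(e,f)=\sup\{|e|(\hat K)-|f|(\hat K)\mid K\text{ a 1-test}\}.$$
Mixing an $s$-test $K$ with $\Omega$, with a dyadic weight at most $1/s$ on $K$, gives a 1-test. Hence
$$|e|(\hat K)-|f|(\hat K)\le s\,d_1(e,f)\qquad\text{for every $s$-test $K$ with }s\ge1.\tag{4}$$

### 7.3 An induction principle for tests

A *stack* is a context $E::=[\,]\mid E[\mathbf{let}_s\ y=[\,]\ \mathbf{in}\ g]$. For closed $E[t]$ of type $\mathbf 1$, put $P_0(E,t)=0$ and
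$$\begin{aligned}
P_{m+1}([\,],\mathbf{val}\ v)&=1,\\
P_{m+1}(E[\mathbf{let}_s\ y=[\,]\ \mathbf{in}\ g],\mathbf{val}\ v)&=P_m(E,g[v/y]),\\
P_{m+1}(E,\mathbf{let}_s\ y=e\ \mathbf{in}\ g)&=P_m(E[\mathbf{let}_s\ y=[\,]\ \mathbf{in}\ g],e),\\
P_{m+1}(E,e)&=P_m(E,e')\quad\text{if }e\to e',\\
P_{m+1}(E,e\oplus f)&=\tfrac12P_m(E,e)+\tfrac12P_m(E,f),\\
P_{m+1}(E,\varphi(\vec e\,))&=\varphi\bigl((P_m([\,],e_i))_i\bigr)\,P_m(E,\mathbf{val}\ *).
\end{aligned}$$

**Lemma 5.** The sequence $P_m(E,t)$ increases to $\Pr(E[t])$, and $P_m(E,t)\le\sum_v|t|(v)\,P_m(E,\mathbf{val}\ v)$.

*Proof.* See Appendix A.3. ∎

Fix a variable $z$ of function type and closed values $U_0,\dots,U_N$ of that type. Write $n$ for $n_z$ and $t^j$ for $t[U_j/z]$. A *configuration* is a pair $(E,t)$ such that $E[t]$ is a test in the variable $z$. We have
$$n(E[t])=s_E\,n(t)+n(E),$$
where $s_E\ge1$ is the product of the grades of the frames of $E$, and $n(E)=n(E[\Omega])$.

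Fix also a real number $a\ge0$ and a monotone convex function $\Psi:\mathbb R^N\to\mathbb R$ with $\Psi(0)=0$. Let $I(m)$ be the statement that every configuration satisfies
$$\Psi\Bigl(\bigl(P_m(E^0,t^0)-\Pr(E[t]^j)\bigr)_{j=1}^N\Bigr)\le a\,n(E[t]).$$

**Lemma 6.** Assume one of the following:

- $F=\emptyset$;
- $\Psi(\vec r)=\frac1N\sum_j(r_j)_+$, and either $N=1$ or all primitives in $F$ are additive.

Suppose that, for all $m$, $I(m)$ implies the instances of $I(m+1)$ with $t=z\,u$. Then every test $K$ satisfies
$$\Psi\bigl((\hat K(U_0)-\hat K(U_j))_j\bigr)\le a\,n(K).$$

*Proof.* We prove $I(m)$ by induction on $m$. The claim then follows from Lemma 5 and continuity of $\Psi$. The case $m=0$ holds by monotonicity.

Since $z$ has function type, either $t=z\,u$ or one of the six equations applies to $(E,t)$ uniformly in the value of $z$. For the first equation, the argument of $\Psi$ is $0$. The next three preserve every $\Pr(E[t]^j)$, and by Lemma 4 they do not increase $n$. For the fifth, use convexity of $\Psi$.

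For the sixth, let $\Delta_{ij}=(P_m([\,],e_i^0)-\Pr(e_i^j))_+$. The positive part of the $j$-th argument of $\Psi$ is at most
$$L_\varphi\bigl((\Delta_{ij})_i\bigr)+\bigl(P_m(E^0,\mathbf{val}\ *)-\Pr(E[\mathbf{val}\ *]^j)\bigr)_+.$$
If $n(e_i)=\infty$, then $L_\varphi$ ignores its $i$-th argument, because $n(E[t])$ is finite. For every other $i$, the statement $I(m)$ applies to $([\,],e_i)$. Now average over $j$, using $N=1$ or linearity of $L_\varphi$. This gives the bound $a\,n(t)+a\,n(E)\le a\,n(E[t])$. ∎

**Lemma 7 (Context Lemma).** For closed function values, $d(U_0,U_1)=\sup_ud_1(U_0u,U_1u)$. Consequently, $d=d_1$ on terms.

*Proof.* Call the supremum $a$. If $K$ is a 1-test, then so is $\mathbf{let}_1\ x=z\,u\ \mathbf{in}\ K$. Hence $a\le d(U_0,U_1)$.

For the converse, apply Lemma 6 with $N=1$ and $\Psi(r)=r_+$. Let $U_0=\lambda y.g$, and consider a configuration $(E,z\,u)$. Then $s_E$ is finite, and $n(E[g[u/y]])\le n(E[z\,u])-s_E$. So $I(m)$ gives
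$$P_{m+1}(E^0,U_0u^0)=P_m(E^0,g[u/y]^0)\le\Pr(E^1[U_0u^1])+a\bigl(n(E[z\,u])-s_E\bigr).$$
Since $E^1[\mathbf{val}\ x]$ is an $s_E$-test, (4) gives
$$\Pr(E^1[U_0u^1])\le\Pr(E^1[U_1u^1])+s_Ea.$$
These two inequalities give the required instance of $I(m+1)$. ∎

### 7.4 The coarsest compatible distance

The contextual distance does not take contexts of infinite sensitivity into account. The next lemma shows that this is its only possible failure of compatibility.

**Lemma 8.** Let $c(\vec t\,)$ and $c(\vec u)$ be closed. If the grade $s$ in $M_c$ is $\infty$, assume that $t_1=u_1$. Then
$$d(c(\vec t\,),c(\vec u))\le L_c\bigl((d^o(t_i,u_i))_i\bigr).$$

*Proof.* For abstractions, this is Lemma 7. For $\oplus$, it follows from $d=d_1$. For a primitive, use $d=d_1$, adequacy of $d$, and the equation $|\varphi(\vec e\,)|(\hat K)=\varphi((\Pr(e_i))_i)\,\hat K(*)$.

For the remaining constructors, change the arguments in stages and use the triangle inequality.

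- A value argument is handled by (3).
- For the first argument of $\mathbf{let}_s\ y=e\ \mathbf{in}\ g$, with $s$ finite, let $K$ be a 1-test. Apply (4) to $\mathbf{let}_1\ x=g\ \mathbf{in}\ K$, which is an $s$-test in $y$.
- Change all bodies of a let or a case at once. The two evaluations are then subconvex combinations, with the same weights, of evaluations of corresponding closed instances of the bodies. So $d_1$ is at most the largest value of $d^o$ on the bodies. ∎

**Lemma 9.** If $d^{\mathrm s}(t,u)=0$, then $\gamma(t,u)=0$.

*Proof.* Write $t\approx u$ for $d^{\mathrm s}(t,u)=0$. Let $\rho$ be $0$ on $\approx$ and $1$ elsewhere. We show that the symmetric relation $\rho$ is a simulation.

The clause for functions follows from (3). A case analysis separates injections with different tags. Any test on the content of an injection, a fold or a bang $!_r$ with $r>0$ can be wrapped in a case of sufficiently large finite grade. This gives the clauses for these constructors. The clause for $!_0$ is vacuous.

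Now let $e\approx f$. By (4), $|e|$ and $|f|$ agree on all functions $\hat K$. These functions include $1$, and by sequencing they are closed under products. Hence $|e|$ and $|f|$ agree on all polynomials in them.

Fix a value $v$. Enumerate the values $w_i\not\approx v$ in the two supports, and choose tests with $\hat K_i(w_i)\ne\hat K_i(v)$. On the supports, the polynomials
$$\prod_{i\le m}\bigl(1-(\hat K_i-\hat K_i(v))^2\bigr)^m$$
converge boundedly to the indicator of the $\approx$-class of $v$. So $|e|$ and $|f|$ give the same mass to each class, and $W\rho(|e|,|f|)=0$. ∎

**Theorem 2.**

1. For every $F$, the pseudometric $d^{\mathrm s}$ is compatible. It is therefore the coarsest compatible two-sided adequate relation.
2. $P$-Fuzz has no coarsest compatible adequate relation.

*Proof.* Let $(\alpha,\beta)$ be either $(d^{\mathrm s},\gamma)$ or $(\max(d,\varepsilon\delta),\delta)$, where $0<\varepsilon\le1$. We claim that $\alpha$ is compatible.

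We have $\alpha\le\beta\le1$, and $\beta$ is compatible by Theorem 1. Also, $\alpha$ and $\beta$ vanish on the same pairs; for $d^{\mathrm s}$ this is Lemma 9. Since $L_c$ is monotone and homogeneous, Lemma 8 holds with $\alpha$ in place of $d$.

It remains to change the first argument of a constructor of grade $\infty$. If $\alpha(t_1,u_1)>0$, the required bound is $1$. Otherwise $\beta(t_1,u_1)=0$, so the change costs $0$ in $\beta$, and hence in $\alpha$. The triangle inequality now proves the claim, and with it item (1).

For item (2), let $F=\emptyset$. Put $\mathit{call}(y)=\mathbf{case}_1\ y\ \{!_\infty y'\to y'\,*\}$. At type ${!_\infty}(\mathbf 1\multimap\mathbf 1)\multimap\mathbf 1$, define
$$U_0=\lambda y.\bigl((\mathbf{val}\ *)\oplus\mathit{call}(y)\bigr),\qquad U_1=\lambda y.\mathbf{val}\ *,\qquad U_2=\lambda y.\mathit{call}(y).$$
Let $e=\mathbf{val}\ U_0$ and $f=\mathbf{val}\ U_1\oplus\mathbf{val}\ U_2$.

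We first show that $d(e,f)=0$. Apply Lemma 6 with $a=0$ and $\Psi(r_1,r_2)=(r_1+r_2)/2$. In a configuration $(E,z\,u)$ we have $u={!_\infty}u'$, and finiteness of the sensitivity forces $n(u')=0$. By (1), the number $p=\Pr((u'\,*)^j)$ is therefore independent of $j$.

The numbers $B_j=\Pr(E[\mathbf{val}\ v]^j)$ do not depend on $v\in\mathcal V_{\mathbf 1}$. Moreover $B_2\le B_1$, because $\delta(U_2,U_1)=0$. After one $\beta$-step, Lemma 5 and $I(m)$ give
$$P_{m+1}(E^0,U_0u^0)\le\frac{1+p}2\cdot\frac{B_1+B_2}2=\frac{B_1+pB_2}2-\frac{(1-p)(B_1-B_2)}4\le\frac{B_1+pB_2}2.$$
The last expression is the average of $\Pr(E[z\,u]^1)$ and $\Pr(E[z\,u]^2)$, as required. Thus $\hat K(U_0)\le(\hat K(U_1)+\hat K(U_2))/2$ for every test $K$, and $d(e,f)=0$ by Lemma 7.

The compatible adequate relations $\max(d,\varepsilon\delta)$ therefore put $e$ and $f$ at distance at most $\varepsilon$. A coarsest compatible adequate relation would have to put them at distance $0$. Now consider the term
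$$J=x\ \bigl({!_\infty}\lambda\_.\,x\,({!_\infty}\lambda\_.\Omega)\bigr),$$
which has infinite sensitivity in $x$. For $x=U_0,U_1,U_2$, it converges with probability $\frac34,1,0$ respectively. Hence
$$\Pr(\mathbf{let}_\infty\ x=e\ \mathbf{in}\ J)=\tfrac34,\qquad \Pr(\mathbf{let}_\infty\ x=f\ \mathbf{in}\ J)=\tfrac12.$$
Compatibility would put these two terms at distance $\infty\cdot0=0$, which contradicts adequacy. ∎

The proof of item (2) also excludes a coarsest relation among relations on open terms that are not open extensions.

## 8 Full Abstraction

We first record two obstructions.

**Proposition 2.**

1. For every $F$, we have $\gamma\ne d^{\mathrm s}$.
2. If all primitives in $F$ are additive, then for every $\varepsilon>0$ there are closed terms $e,f$ with $\delta(e,f)=1$ and $d^{\mathrm s}(e,f)\le\varepsilon$.

*Proof.* (1) Let $v_p:\mathbf 1\multimap\mathbf 1$ be a thunk that converges with probability $p$. Put $e=\mathbf{val}\ v_{1/2}$ and $f=\mathbf{val}\ v_0\oplus\mathbf{val}\ v_1$. Since $\delta(v_p,v_q)=(p-q)_+$, conditions (R2) and (R5) bound both $\delta(e,f)$ and $\delta(f,e)$ by $\frac14$. Hence $d^{\mathrm s}(e,f)\le\frac14$. On the other hand, $\gamma(v_p,v_q)\ge|p-q|$. Taking $g=h=(\frac12-\gamma(v_{1/2},-))_+$ in $W$ gives $\gamma(e,f)\ge\frac12$.

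(2) Let $N\ge1/\varepsilon$ be a power of two. At type $\underline N\multimap\mathbf 1$, let $U_0=\lambda y.\mathbf{val}\ *$. For $1\le j\le N$, let $U_j$ diverge on tag $j$ and return $*$ on all other tags. Let $e=\mathbf{val}\ U_0$, and let $f$ be the uniform mixture of $\mathbf{val}\ U_1,\dots,\mathbf{val}\ U_N$.

Then $\delta(f,e)=0$. Taking $g(v)=h(v)=\min_i\Pr(v\langle i,*\rangle)$ in $W$ shows that $\delta(e,f)=1$.

Apply Lemma 6 with $a=1/N$ and $\Psi(\vec r)=\frac1N\sum_j(r_j)_+$. Compare the configuration $(E,z\langle i,u\rangle)$ at stage $m+1$ with $(E,\mathbf{val}\ *)$ at stage $m$. The arguments of $\Psi$ agree except in coordinate $i$, so the value of $\Psi$ is larger by at most $1/N$. The sensitivity is larger by at least $1$. The hypothesis of Lemma 6 thus holds, and Lemma 7 gives $d(e,f)\le1/N$. ∎

So the candidate for full abstraction is similarity, and it needs a primitive that is not additive. The next lemma shows that changing the relator cannot help.

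**Lemma 10.** Let $\Gamma$ be admissible for $P$-Fuzz$(F)$, and suppose that $\Gamma$-similarity $\delta'$ is adequate. Then $W\alpha\le\Gamma\alpha$ for every $\alpha$. Consequently, $\delta\le\delta'$.

*Proof.* Put $D(p,q)=\Gamma\delta'(p\,\eta(*),q\,\eta(*))$. By (R1), $D$ vanishes on the diagonal and satisfies the triangle inequality. By (R4), $D(0,q)=0$. By (R5), $D$ is midpoint convex.

Let $p=i/2^m$ and $q\ge j/2^m$. Write $p$ as the average of $i$ ones followed by $2^m-i$ zeros. Write $q$ as the average of $2^m$ numbers in $[0,1]$, the first $j$ of which are ones. Convexity gives $D(p,q)\le(i-j)_+/2^m$. Hence $D(p,q)\le(p-q)_+$ for dyadic $p$, and by (R4) for all $p$.

For dyadic $p'\le p$ and $q'\ge q$, adequacy and the triangle inequality give $p'-q'\le D(p',q')\le D(p,q)$. So $D(p,q)=(p-q)_+$.

Now suppose that $g(x)\le h(y)+\alpha(x,y)$ for all $x,y$. Apply (R3), with $s=1$ and $b=0$, to the maps $x\mapsto g(x)\eta(*)$ and $y\mapsto h(y)\eta(*)$. This yields $\mu(g)-\nu(h)\le\Gamma\alpha(\mu,\nu)$. Thus $W\le\Gamma$, and $\delta'$ is a $W$-simulation. ∎

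For a closed value $v:\underline3\multimap\mathbf 1$, put $p(v)=(\Pr(v\langle i,*\rangle))_{i\le3}$. Then
$$\delta(v,w)=\max_i\,(p(v)_i-p(w)_i)_+.$$

**Definition 6.** The function $\theta$ is *approximable* in $P$-Fuzz$(F)$ if, for every $\varepsilon>0$, some 2-test $Q$ on $\underline3\multimap\mathbf 1$ satisfies $|\hat Q(v)-\theta(p(v))|\le\varepsilon$ for all $v$.

**Theorem 3 (Full abstraction).** For every set $F$ of primitives, the following are equivalent.

1. $\delta=d$ on closed terms and values of all types.
2. $d$ is applicative $\Gamma$-similarity for some admissible relator $\Gamma$.
3. $\max(\delta,\delta^\circ)=d^{\mathrm s}$ on closed terms of the single type ${!_2}(\underline3\multimap\mathbf 1)$.
4. $\theta$ is approximable.

For the proof, fix a type $\sigma$. Let $C_s\subseteq[0,1]^{\mathcal V_\sigma}$ be the closure of $\{\hat K\mid K\text{ an }s\text{-test}\}$ in the topology of pointwise convergence. It is compact and contains all constants. For $\lambda\in[0,1]$, we have
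$$\lambda C_s+(1-\lambda)C_r\subseteq C_{\lambda s+(1-\lambda)r}.\tag{5}$$
To see this, approximate $\lambda$ by dyadic numbers from the side that does not increase the index on the right.

For every discrete subdistribution $\mu$, the map $g\mapsto\mu(g)$ is continuous on $[0,1]^{\mathcal V_\sigma}$. So the supremum defining $d_1$ may be taken over $C_1$. We write $\operatorname{cl}(a)=\min(1,a_+)$.

**Lemma 11.** Suppose that $\theta$ is approximable.

1. $C_s$ is closed under binary maxima and minima.
2. If $g\in C_s$, $0\le r<\infty$ and $b\in\mathbb R$, then $\operatorname{cl}(rg+b)\in C_{rs}$.
3. $C_1$ contains every $g:\mathcal V_\sigma\to[0,1]$ that satisfies $g(v)\le g(w)+d(v,w)$ for all $v,w$.

*Proof.* Let $K_1,K_2,K_3$ be $s$-tests. The value $\lambda y.\mathbf{case}_1\ y\ \{\langle i,\_\rangle\to K_i\}$ has sensitivity at most $s$ in $x$. Substituting it into a test $Q$ from Definition 6 gives a $2s$-test within $\varepsilon$ of $\theta(\hat K_1,\hat K_2,\hat K_3)$. By continuity of $\theta$,
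$$g_1,g_2,g_3\in C_s\ \Longrightarrow\ \theta(g_1,g_2,g_3)\in C_{2s}.\tag{6}$$

(1) For $g,h\in C_s$, the functions $g'=\frac g2+\frac14$ and $h'=\frac h2+\frac14$ lie in $C_{s/2}$ by (5). We have $\max(g,h)=\theta(g',h',1)$ and $\min(g,h)=\theta(g',h',0)$.

(2) The $m$-th iterate of $p\mapsto\theta(p,p,p)$ is $p\mapsto\operatorname{cl}(\frac12+2^m(p-\frac12))$. For large $m$, the function
$$h=\tfrac12+2^{-m}\bigl(rg+b-\tfrac12\bigr)$$
is a convex combination of $g$, with weight $r2^{-m}$, and a constant in $[0,1]$. So $h\in C_{rs2^{-m}}$. Applying (6) $m$ times gives the claim.

(3) Fix a non-empty finite set $A\subseteq\mathcal V_\sigma$ and $\varepsilon>0$. For $v,w\in A$, choose $s>0$ and an $s$-test $K$ such that
$$\bigl(\hat K(v)-\hat K(w)\bigr)/s\ge g(v)-g(w)-\varepsilon.$$
By item (2), the function
$$g_{v,w}=\operatorname{cl}\bigl(g(v)+(\hat K-\hat K(v))/s\bigr)$$
lies in $C_1$. It satisfies $g_{v,w}(v)=g(v)$ and $g_{v,w}(w)\le g(w)+\varepsilon$. By item (1), the function $\max_{v\in A}\min_{w\in A}g_{v,w}$ lies in $C_1$, and on $A$ it lies between $g$ and $g+\varepsilon$. Since $C_1$ is closed, $g\in C_1$. ∎

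*Proof of Theorem 3.* Clearly (1) implies (2) and (3). If (2) holds, Lemma 10 gives $\delta\le d$, and hence (1).

*(4) implies (1).* Since $d\le\delta$, it suffices to show that $d$ is a $W$-simulation.

For the clause on terms, suppose that $g(v)\le h(w)+d(v,w)$ for all $v,w$. The function $g'(v)=\inf_w(h(w)+d(v,w))$ satisfies $g\le g'\le h$, and it lies in $C_1$ by Lemma 11(3). Hence
$$|e|(g)-|f|(h)\le|e|(g')-|f|(g')\le d(e,f).$$

The clause for functions follows from inequality (3) of Section 7.2. Injections with different tags are at distance $1$, by a case analysis whose branches are $\mathbf{val}\ *$ and $\Omega$.

Consider the values $!_rv$ and $!_rw$, and let $r'\le r$ be finite. By Lemma 11, the function $g=\operatorname{cl}(r'd(-,w))$ lies in $C_{r'}$. Every $r'$-test $K$ gives a 1-test $\mathbf{case}_1\ y\ \{!_rx\to K\}$ in the variable $y$. Therefore
$$\min(1,r'd(v,w))=g(v)-g(w)\le d({!_r}v,{!_r}w).$$
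Taking the supremum over $r'$ gives the clause for $!_r$, including the case $r=\infty$. The same argument with $r'=1$ handles folds and injections with the same tag.

*(3) implies (4).* Let $\sigma={!_2}(\underline3\multimap\mathbf 1)$, and define $g({!_2}v)=\theta(p(v))$. Then $g(u)\le g(u')+\delta(u,u')$ for all $u,u'\in\mathcal V_\sigma$, and $g$ attains the value $1$.

Suppose that $g\notin C_1$. Then $g$ also lies outside the compact convex set
$$\{\lambda h-(1-\lambda)h'\mid h,h'\in C_1,\ \lambda\in[0,1]\},$$
because a member of this set can attain the value $1$ only if $\lambda=1$. By Hahn–Banach separation in $\mathbb R^{\mathcal V_\sigma}$, there is a finitely supported signed measure $\xi$ such that
$$\xi(g)>\sup_{h\in C_1}|\xi(h)|.$$
After a small perturbation and a rescaling, we may assume that $\xi$ has dyadic weights and total variation at most $1$. Its positive and negative parts are then $|e|$ and $|f|$ for some closed terms $e,f$. By Lemma 7,
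$$\delta(e,f)\ge\xi(g)>d^{\mathrm s}(e,f),$$
which contradicts (3). Hence $g\in C_1$.

Given $\varepsilon>0$, choose finitely many values $v$ whose vectors $p(v)$ form an $\varepsilon$-net of $[0,1]^3$ in the maximum norm. Choose a 1-test $K$ within $\varepsilon$ of $g$ on the corresponding values $!_2v$. Then $Q=K[{!_2}y/x]$ is a 2-test in $y$. By metric preservation, $\hat Q(v)$ is a 2-Lipschitz function of $p(v)$, and so is $\theta(p(v))$. The two therefore differ by at most $5\varepsilon$ everywhere. ∎

**Corollary 1.** If $F$ contains $\theta$ with the bound $2\max$, then $\delta=d$ at all types, and $\delta$ is the coarsest compatible adequate relation.

*Proof.* In Definition 6, take $Q=\theta(x\langle1,*\rangle,x\langle2,*\rangle,x\langle3,*\rangle)$. ∎

## 9 Related Work

The framework of Sections 2–5, the definition of $d^{\mathrm s}$, and the question answered by Theorem 2 come from Gavazzo [12], who builds on [9, 14]. Dal Lago and Gavazzo [8] extend congruence results to general coeffects. Urbat [19] proves a fibrational congruence theorem under monotonicity and continuity conditions, and passes to bisimilarity through transitive closure. Levy [15] gives a different replacement for the transitive closure argument, designed for infinitary syntax and ordinary relations.

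Crubillé and Dal Lago [4] prove that call-by-value probabilistic bisimilarity is fully abstract as an equivalence. Lemma 9 is the graded counterpart of that result. In an affine calculus, they show that the Kantorovich bisimulation distance is not fully abstract, while a trace distance is [5]. In the presence of copying, they obtain a fully abstract distance based on tuples, and show that parallel disjunction trivialises the unnormalised context distance [6]. Dal Lago, Hoshino and Pistone [10] identify the observational and logical metrics of a pure linear calculus. Theorem 3 concerns instead the Wasserstein applicative distance itself, in the presence of probability, graded copying and recursive types.

Recovering full abstraction through a parallel primitive goes back to Plotkin [17]. Qualitative probabilistic versions use parallel disjunction [7] or statistical termination testers [13]. Lemma 7 is a quantitative form of the "closed instances of uses" theorem of Mason and Talcott [16]. The lattice approximation in Lemma 11(3) is the Stone–Weierstrass argument familiar from real-valued modal logics [3, 11]. The additional point here is to realise it by programs with no loss of sensitivity. The terms in Theorem 2(2) adapt the classical example of moving a choice across an abstraction.

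## 10 Conclusion

Applicative bisimilarity is compatible under the hypotheses already used for similarity. In probabilistic Fuzz, a coarsest compatible distance exists for two-sided observations but not for one-sided ones. Among extensions by Lipschitz primitives, approximability of the amplified median is necessary and sufficient for applicative similarity to equal the contextual distance.

Theorem 1 applies to all effects with an admissible relator. Theorem 3 is specific to the probabilistic calculus, because it uses convexity in both directions. We do not know a corresponding criterion for arbitrary monads.

## A Appendix: Technical Development

Inequalities are numerical throughout.

### A.1 Proof of Lemma 3

Monotonicity, (R2), the first half of (R1), and (R5) for $\oplus$ are immediate from the formula for $W$. Condition (R4) follows by monotone convergence.

For composition, suppose that $g(x)\le h(z)+(\beta\cdot\alpha)(x,z)$ for all $x,z$. Put $l(y)=\min(1,\inf_z(h(z)+\beta(y,z)))$. Then $(g,l)$ is feasible for $\alpha$ and $(l,h)$ is feasible for $\beta$, which proves the second half of (R1).

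For (R5) with a primitive, note that the mass of $\mu_i$ exceeds that of $\nu_i$ by at most $W\alpha(\mu_i,\nu_i)$. Also $W\alpha(p\,\eta(*),q\,\eta(*))\le(p-q)_+$ for reflexive $\alpha$. Definition 4 now gives the claim.

For (R3), take a feasible pair $(g',h')$ for $\beta$, and put $G(x)=g(x)(g')$ and $G'(y)=h(y)(h')$. The hypothesis gives
$$G(x)\le G'(y)+b+s\,\alpha(x,y).$$
We must show that $\mu(G)-\nu(G')\le b+s\,W\alpha(\mu,\nu)$. If $1\le s<\infty$, this holds because $((G-b)_+/s,\ G'/s)$ is feasible for $\alpha$.

If $s=\infty$, we may assume that $W\alpha(\mu,\nu)=0$. Choose finite sets $A$ and $B$ carrying all but $\varepsilon$ of the masses of $\mu$ and $\nu$. Let $\zeta\in(0,1]$ be a lower bound for the positive values of $\alpha$ on $A\times B$. Let $G_0$ equal $(G-b)_+$ on $A$ and $0$ elsewhere. Let $G_0'$ equal $G'$ on $B$ and $1$ elsewhere. Then $(\zeta G_0,\zeta G_0')$ is feasible for $\alpha$, so $\mu(G_0)\le\nu(G_0')$. Hence $\mu(G)-\nu(G')\le b+2\varepsilon$, and we let $\varepsilon\to0$. ∎

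### A.2 Proof of Lemma 4

Each $L_c$ is monotone and subadditive, and it is homogeneous for scalars in $[0,\infty]$. Both inequalities of the lemma follow by induction on $t$.

For the limit, we prove two statements by simultaneous induction on $t$:

- If $n_x(t)<\infty$, then $\mathrm{gr}_x(t)(a)=n_x(t)\,a$ for all sufficiently small $a$.
- If $n_x(t)=\infty$, then $\mathrm{gr}_x(t)$ is bounded away from $0$ on $(0,1]$.

Both are clear for variables. In the first case, subexpressions of infinite sensitivity have coefficient $0$, and subexpressions with coefficient $\infty$ have sensitivity $0$. Neither kind contributes, and for small $a$ the remaining contributions are not truncated.

In the second case, either some subexpression of infinite sensitivity has a positive coefficient, or some subexpression of positive sensitivity has coefficient $\infty$. Each possibility gives the required lower bound. ∎

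### A.3 Proof of Lemma 5

Monotonicity in $m$ is an immediate induction. We also prove the inequality by induction on $m$. It is an equality for $\mathbf{val}\ v$. For redexes and $\oplus$, it follows from the induction hypothesis and monotonicity. For a primitive, the induction hypothesis gives $P_m([\,],e_i)\le\Pr(e_i)$, and $\varphi$ is monotone.

For sequencing, let $E'=E[\mathbf{let}_s\ y=[\,]\ \mathbf{in}\ g]$. Then
$$P_{m+1}(E,\mathbf{let}_s\ y=e\ \mathbf{in}\ g)=P_m(E',e)\le\sum_w|e|(w)\,P_{m+1}(E',\mathbf{val}\ w)=\sum_w|e|(w)\,P_m(E,g[w/y]),$$
and we apply the induction hypothesis once more.

By continuity, $P_\infty=\sup_mP_m$ satisfies the defining equations without indices. An induction on $n$, following the clauses for $|t|_n$, gives
$$\sum_v|t|_n(v)\,P_\infty(E,\mathbf{val}\ v)\le P_\infty(E,t)$$
for all $E$ and $t$. For $E=[\,]$, this and the inequality already proved give $P_\infty([\,],t)=\Pr(t)$. Finally, the third defining equation gives $P_\infty(E,t)=P_\infty([\,],E[t])=\Pr(E[t])$. ∎
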